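\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Counting quaternion and dihedral braces]{On counting quaternion and dihedral braces and Hopf--Galois structures by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Byott and Ferri, conjectured by Guarnieri and Vendramin, which counts the braces with generalised quaternion multiplicative group. The proof needs no computer calculation and treats small and large orders together. The same argument counts dihedral braces, identifies all the additive groups, and gives the number of Hopf--Galois structures of each abelian type.
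\end{abstract}

\maketitle

\section{Introduction}

Rump \cite{Rum07b} introduced braces to describe the involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation. They can also be regarded as regular groups of affine transformations, and this links them to Hopf--Galois theory. We use the form of the definition given in \cite{CJO14}.

\begin{definition}
A (left) \emph{brace} is an abelian group $(N,+)$ with a second group operation $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$ for all $a,b,c\in N$. We call $(N,+)$ its additive group and $(N,\circ)$ its multiplicative group.
\end{definition}

A computer enumeration of small braces led Guarnieri and Vendramin to the following prediction.

\begin{conj}[{\cite[Conjecture 6.6]{GV17}}]\label{conj}
For $m\geq 3$, the number $q(4m)$ of isomorphism classes of braces whose multiplicative group is the generalised quaternion group of order $4m$ is
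\[
q(4m)=\begin{cases}
2 & \text{if $m$ is odd,}\\
6 & \text{if } m\equiv 2\pmod 4,\\
9 & \text{if } m\equiv 4\pmod 8,\\
7 & \text{if } m\equiv 0\pmod 8.
\end{cases}
\]
\end{conj}

Rump \cite{Rum20} settled the orders $2^n\geq 32$. Byott and Ferri \cite{BF25} then proved the whole conjecture, together with its dihedral analogue and the corresponding counts of Hopf--Galois structures. For $2$-power order, they restrict the additive group to five families, examine the holomorph of each, and sort the solutions of a system of matrix equations into conjugacy classes. They use \textsc{Magma} for the small orders, including the orders $16$ and $24$ which produce the values $9$ and $6$. Das and Kanrar \cite{DK25} have since applied the matrix method to another family of $2$-groups. In related work, Li, Wu and Gong \cite{LWG26} classify the braces with additive group $C_2\times C_{2^n}$, and Koch and Truman \cite{KT26} classify the skew braces in which both groups are dihedral.

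In this paper we give a new proof of Conjecture \ref{conj} (Theorem \ref{thm:braces}). It uses no matrices and no computer, and it requires no preliminary list of additive groups. It also gives the dihedral count, the additive groups (Table \ref{table}) and the numbers of Hopf--Galois structures (Theorem \ref{thm:HGS}).

We quote two standard facts. For a finite abelian group $N$, the holomorph $\Hol(N)$ is the group of affine permutations $a\mapsto xa+u$, where $x\in\Aut(N)$ and $u\in N$. A subgroup is \emph{regular} if it is transitive on $N$ and has order $|N|$. The first fact \cite[\S4]{GV17} is that braces on $(N,+)$ correspond bijectively to regular subgroups of $\Hol(N)$. The subgroup attached to a brace consists of the maps $b\mapsto a\circ b$ and is isomorphic to $(N,\circ)$. An additive isomorphism is an isomorphism of braces precisely when it conjugates one regular subgroup to the other.

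The second fact is needed only in \S\ref{sec:HGS}. By \cite{GP87,Byo96}, the number of Hopf--Galois structures of type $N$ on a Galois extension with group $\Gamma$ is
\begin{equation}\label{eq:HGS}
\frac{\#\{\text{injective homomorphisms }\Gamma\to\Hol(N)\text{ with regular image}\}}{|\Aut(N)|}.
\end{equation}

Our method is to study a single affine map $X(a)=xa+u$, namely a generator of a cyclic subgroup of index $2$ in the regular subgroup. This map determines the brace. In the $2$-power case, the subgroup $\Z[x]u$ has index at most $2$ in $N$ and can be identified with a commutative local ring, on which $X$ acts by $r\mapsto xr+1$. The length of the orbit of $0$ leaves only four kinds of ring, and each is quickly dealt with. We keep the cyclic subgroup as part of the data, so that an odd factor in the order has no effect on the count.

Several ingredients have earlier sources. Writing the group relations as equations for two affine generators is the starting point of \cite[\S4]{BF25}. The observation that $X$ determines the group is made in \cite[\S6]{BF25} for the additive group $C_2\times C_{2^{n-1}}$. The reduction in \S\ref{sec:odd} is that of \cite[\S12]{BF25}, which builds on \cite{CGRV23}; we give a different proof. Over $\Z/2^\ell\Z$, the orbit length of $r\mapsto xr+1$ is classical \cite{HD62}, and braces with cyclic additive group are studied in \cite{Rum07a}. None of these results is assumed below.

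\section{Preliminary results on marked braces}

\begin{notation}
Fix $m\geq1$ and $\eps\in\{0,1\}$. The relations
\begin{equation}\label{eq:rels}
X^{2m}=1,\qquad YXY^{-1}=X^{-1},\qquad Y^2=X^{\eps m}
\end{equation}
define a group of order $4m$. It is the quaternion group $Q_{4m}$ if $\eps=1$, and the dihedral group $D_{4m}$ if $\eps=0$. In particular, $Q_4\cong C_4$ and $D_4\cong C_2\times C_2$. The relations still hold if $X$ is replaced by another generator of $\langle X\rangle$, and $Y$ by any element outside $\langle X\rangle$.
\end{notation}

\begin{definition}
A \emph{marked brace} of order $4m$ is a triple $(N,G,H)$, where $N$ is an abelian group of order $4m$, $G=\langle X,Y\rangle$ is a regular subgroup of $\Hol(N)$ with $X,Y$ satisfying \eqref{eq:rels}, and $H=\langle X\rangle$. An isomorphism of marked braces is an isomorphism $N\to N'$ which conjugates $G$ to $G'$ and $H$ to $H'$.
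\end{definition}

Elements of $G\setminus H$ have order at most $4$, so for $m\geq3$ the subgroup $H$ is the only cyclic subgroup of order $2m$. Hence, for $m\geq 3$, counting marked braces is the same as counting braces with multiplicative group $Q_{4m}$ or $D_{4m}$.

\begin{lemma}\label{lem:Y}
Let $N$ be an abelian group of order $4m$, and let $X(a)=xa+u$ be an element of $\Hol(N)$ such that the orbit $O$ of $0$ under $\langle X\rangle$ has $2m$ elements. Choose any $v\in N\setminus O$, and put $z=X^{\eps m}(0)$. There is a marked brace $(N,G,\langle X\rangle)$ if and only if some endomorphism $y$ of $N$ satisfies
\begin{equation}\label{eq:y}
xyx=y,\qquad xyu=-u-(x-1)v,\qquad yv=z-v.
\end{equation}
In that case $y$ is an automorphism and $G$ is unique.
\end{lemma}

\begin{proof}
Put $Y(a)=ya+v$, so that $Y(0)=v$. The equations \eqref{eq:y} say that $XYX=Y$ and $Y(v)=z$. If $G$ exists, then its element taking $0$ to $v$ lies outside $\langle X\rangle$, and so has these properties.

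Conversely, these properties give
\[
Y(X^i(0))=X^{-i}(v),\qquad Y(X^i(v))=X^{\eps m-i}(0)\qquad(i\in\Z).
\]
Thus $Y$ maps $O$ onto the orbit $O'$ of $v$, and $O'$ onto $O$. It follows that $|O'|=2m$ and $N=O\cup O'$, so $Y$ is a permutation determined by $X$ and $v$. The same formulae show that \eqref{eq:rels} holds. Hence $\langle X,Y\rangle$ is transitive of order at most $4m$, and is therefore regular.
\end{proof}

\section{Strategy for counting braces in the $2$-power case}\label{sec:ring}

In \S\S\ref{sec:ring}--\ref{sec:summary} we assume that $m=2^k$ with $k\geq0$. Let $(N,G,H)$ be a marked brace, let $X(a)=xa+u$ generate $H$, and let $O$ be the orbit of $0$ under $H$. Put
\[
M=\Z[x]u,\qquad \pi=x+1.
\]
As $X$ preserves $M$ and has two orbits of size $2m$, either $M=O$ or $M=N$.

Let $R$ be the commutative ring of endomorphisms of $M$ generated by $x$. The map $r\mapsto ru$ identifies $R$ with $M$, and $X$ then acts by $r\mapsto xr+1$. Since $x^{2m}=1$, we have $\pi^{2m}\in2R$, so $\pi$ is nilpotent. Therefore $R$ is a local ring with maximal ideal $(2,\pi)$ and residue field $\F_2$.

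Write $[i]=X^i(0)=1+x+\dots+x^{i-1}\in R$. Then
\begin{equation}\label{eq:product}
[2^j]=\prod_{i=0}^{j-1}\bigl(1+x^{2^i}\bigr),\qquad [2]=\pi,\qquad [4]=\pi(\pi^2-2x).
\end{equation}
Also $[ij]$ is $[i]$ times a sum of $j$ powers of $x$, and this sum is a unit when $j$ is odd. The condition $|O|=2m$ is equivalent to
\begin{equation}\label{eq:length}
[m]\neq0,\qquad [2m]=0.
\end{equation}

\begin{prop}\label{prop:ring}
Exactly one of the following holds, and which one does not depend on the generator $X$ of $H$.
\begin{itemize}
\item[(a)] $M=O$ and $R=\Z/2m\Z$, with $x$ represented by an integer $\alpha\equiv1\pmod4$.
\item[(b)] $M=O$, $m=2$ and $R=\F_2[\pi]/(\pi^2)$.
\item[(c)] $M=N$ and $R/\pi R=\Z/4\Z$.
\item[(d)] $M=N$ and $R=\Z[\pi]/(\pi^\ell,\,2-\delta\pi^{\ell-1})$, where $\delta\in\{0,1\}$ and $(m,\ell)=(2,3)$ or $(4,4)$.
\end{itemize}
\end{prop}

\begin{proof}
The ring $R/\pi R$ is a quotient of $\Z$, and $X$ acts on it by $r\mapsto1-r$. There are at most $|R|/2m$ orbits, each of size at most $2$, so $|R/\pi R|\leq|R|/m\leq4$. If $|R/\pi R|=4$, we have (c).

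Otherwise $\pi R$ is the maximal ideal. Every nonzero element of $R$ is then a unit times a power of $\pi$, and $|R|=2^\ell$, where $\ell$ is least with $\pi^\ell=0$. Note that $\ell=k+1$ or $k+2$.

Suppose that $R=\Z/2^\ell\Z$. Then $\pi$ is twice a unit, so $x$ is represented by an integer $\alpha\equiv1\pmod4$. Each factor in \eqref{eq:product} is twice an odd integer, so \eqref{eq:length} gives $2^\ell=2m$. This is (a).

Suppose instead that $R$ is not additively cyclic. Then $2R\neq\pi R$, so $2\in\pi^2R$. Also $[2]=\pi\neq0$, so $k\geq1$. For $i\geq1$, the element $1+x^{2^i}$ is congruent to $\pi^{2^i}$ modulo $2R$, and hence lies in $\pi^2R$. Thus $0\neq[m]\in\pi^{2k-1}R$, which gives
\[
2k\leq\ell\leq k+2.
\]
So $(m,\ell)$ is $(2,2)$, $(2,3)$ or $(4,4)$. In the first case $2=0$, and we have (b). In the other two cases $2\in\pi^{\ell-1}R=\{0,\pi^{\ell-1}\}$. This is already known for $\ell=3$. For $\ell=4$, if $2$ were a unit times $\pi^2$, we would have $\pi^2-2x\in\pi^3R$ and $[4]=0$. Therefore $R$ is a quotient of the ring in (d), and both have order $2^\ell$.

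Finally, the four cases are distinguished by the groups $M$ and $M/\pi M$. The subgroup $M$ is generated by $O$, so it depends only on $H$. Replacing $X$ by $X^j$, with $j$ odd and positive, multiplies $\pi$ by the unit $1-x+\dots+x^{j-1}$. So $\pi M$ also depends only on $H$.
\end{proof}

It remains to decide, in each case, when the equations \eqref{eq:y} can be solved.

\section{On the number of marked braces with $M\neq N$}\label{sec:index2}

Here $M=O$ has index $2$. Put $\zeta=X^m(0)$. This element has order $2$: it is $mu$ in case (a) and $\pi u$ in case (b). For $v\in N\setminus M$, both $2v$ and $(x-1)v$ lie in $M$.

In case (a), we add a multiple of $u$ to $v$ so that $2v=u$ or $2v=0$. Write $(x-1)v=fu$, and let $y$ be as in Lemma \ref{lem:Y}. By \eqref{eq:y}, we have $yu=\beta u$ for an integer $\beta$, which is odd because $y$ is injective, and
\[
\alpha^2\equiv1,\qquad \alpha\beta\equiv-(1+f)\pmod{2m}.
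\]
Thus $f$ is even. Since $\alpha\equiv1\pmod4$, we also have $\alpha\equiv1$ or $1+m\pmod{2m}$, the latter only if $m\geq4$.

If $2v=u$, then $yu=2(\eps\zeta-v)=-u$, so $\alpha\equiv1+f$. But $xu=2xv$ gives $\alpha\equiv1+2f$. Hence $f\equiv0$ and $\alpha\equiv 1\pmod{2m}$. If $2v=0$, then $2fu=0$, so $fu\in\{0,\zeta\}$, and $fu=0$ when $m=1$ because $f$ is even.

In case (b), we have $M=\{0,\zeta,u,u+\zeta\}$ and $(x-1)M=\{0,\zeta\}$. As $X$ has no fixed point in $v+M$, the element $u+(x-1)v$ is not in $(x-1)M$. Hence $(x-1)v\in\{0,\zeta\}$. Replacing $v$ by $v+u$ if necessary, we may assume that $xv=v$. Then $2v$ is fixed by $x$, so $2v\in\{0,\zeta\}$.

We have arrived at the following normal forms, in which $\delta,\delta'\in\{0,1\}$.
\begin{itemize}
\item[(i)] $N=\langle v\rangle\cong C_{4m}$, with $u=2v$ and $x=1$.
\item[(ii)] $N=\langle u\rangle\oplus\langle v\rangle\cong C_{2m}\times C_2$, with $xu=u+\delta\zeta$ and $xv=v+\delta'\zeta$. Here $\delta=0$ if $m\leq2$, and $\delta'=0$ if $m=1$.
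\item[(iii)] $m=2$ and $N=\langle u,\zeta,v: 2u=2\zeta=0,\ 2v=\delta\zeta\rangle$, with $xu=u+\zeta$, $x\zeta=\zeta$ and $xv=v$.
\end{itemize}

All of these occur, for both values of $\eps$. Indeed, in each of them the endomorphism $\nu=x-1$ maps $N$ into $\{0,\zeta\}$ and kills $\zeta$, so $x^2=1$. By \eqref{eq:product}, the orbit of $0$ is the subgroup $\Z[x]u$ of order $2m$, and $X^m(0)=\zeta$. There is a homomorphism $\psi:N\to\{0,\zeta\}$ with
\[
\psi u=\nu(u+v),\qquad \psi v=\eps\zeta,\qquad \psi\zeta=0.
\]
(In (i) we have $\nu=0$, and in (ii) either $\nu=0$ or $m$ is even.) Since $\nu\psi=\psi\nu=\nu^2=2\nu=0$, the map $y=\psi-1$ satisfies \eqref{eq:y}.

No two of the normal forms give isomorphic marked braces. The groups $N$ and $M$ distinguish (i), (ii) and (iii), and $N$ determines $\delta$ in (iii). In (ii), we have $\delta=0$ exactly when $x$ fixes $M$ pointwise, and $\delta'=0$ exactly when $x$ fixes every element of order $2$. As $x^2=1$, the map $x$ is the same for all generators of $H$. We have proved the following.

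\begin{prop}\label{prop:index2}
For either value of $\eps$, the marked braces with $M\neq N$ are, up to isomorphism:
\begin{itemize}
\item one with additive group $C_{4m}$;
\item one, two or four with additive group $C_2\times C_{2m}$ and $M$ cyclic, according as $m=1$, $m=2$ or $m\geq4$;
\item two more when $m=2$, with additive groups $C_2^3$ and $C_2\times C_4$.
\end{itemize}
\end{prop}

\section{On the number of marked braces with $M=N$}\label{sec:index1}

Now $N=R$ and $u=1$, and Lemma \ref{lem:Y} reduces to a single equation.

\begin{lemma}\label{lem:norm}
Let $R$ be a local ring of order $4m$, generated by a unit $x$, with residue field $\F_2$, and suppose that \eqref{eq:length} holds. Let $X(r)=xr+1$, and choose any $v\in R$ outside the orbit of $0$. There is a marked brace $(R,G,\langle X\rangle)$ if and only if $R$ has a ring endomorphism $r\mapsto\bar r$ with $\bar x=x^{-1}$, and
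\begin{equation}\label{eq:norm}
v-x^{-1}\bigl(1+(x-1)v\bigr)\bar v=\eps[m].
\end{equation}
\end{lemma}

\begin{proof}
Put $c=-x^{-1}(1+(x-1)v)$. The first two equations of \eqref{eq:y} say that $y(F(x))=cF(x^{-1})$ for every integer polynomial $F$. As $c$ is a unit, such a map $y$ exists precisely when $F(x)\mapsto F(x^{-1})$ is well defined. The third equation of \eqref{eq:y} is then \eqref{eq:norm}.
\end{proof}

We first consider case (c). The preimage in $R$ of $\{0,1\}\subset\Z/4\Z$ is stable under $X$ and has $2m$ elements, so it equals $O$. Consequently the ideal $P=\pi R$, of order $m$, consists of the elements $[2i]$. Moreover we may take $v=-1$, and \eqref{eq:norm} becomes
\begin{equation}\label{eq:c}
2(x^{-1}-1)=\eps[m].
\end{equation}
If $m=1$, then $R=\Z/4\Z$ and $x=x^{-1}=-1$. This gives a marked brace exactly when $\eps=0$.

Let $m\geq2$, so that $\pi\neq0$. We claim that $P=\Z\pi$. We have $\pi^2=[2i]$ for some $i$, and $i$ is even because $\pi^2$ is not a unit times $\pi$. Hence $\pi^2\in[4]R\subseteq\pi^3R+2P$. Since every element of $1+\pi R$ is a unit, it follows that $\pi^2\in2P$. Thus $P=\Z\pi+\pi^2R=\Z\pi+2P$, and the claim follows because $P$ is a finite $2$-group.

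We therefore have $x\pi=\alpha\pi$ for an odd integer $\alpha$. By \eqref{eq:product}, $[m]=\frac m2\pi$, which is the element of order $2$ in $P$ and is fixed by $x$. So \eqref{eq:c} is equivalent to $2(x-1)=\eps\frac m2\pi$. Multiplying by $\pi$ gives $2(\alpha-1)\pi=0$. Hence we may take
\[
\alpha=1\quad\text{if } m=2,\qquad \alpha\in\{1,\,1+\tfrac m2\}\quad\text{if } m\geq4,
\]
and $R$ is a quotient of
\[
S_\alpha=\Z[x]\big/\bigl((x-\alpha)\pi,\ \ m\pi,\ \ 2(x-1)-\eps\tfrac m2\pi\bigr).
\]

The ring $\Z[x]/((x-\alpha)\pi)$ has $\Z$-basis $1,\pi$. In this ring, multiplication by $\pi$ takes both remaining relators into $\Z m\pi$, so their $\Z$-span is already an ideal. Thus the additive group of $S_\alpha$ has the presentation
\begin{equation}\label{eq:additive}
\bigl\langle\,1,\pi\ :\ m\pi=0,\ \ 4\cdot1=(2+\eps\tfrac m2)\pi\,\bigr\rangle.
\end{equation}
It has order $4m$, so $R=S_\alpha$.

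Conversely, let $\alpha$ be one of the listed values. In $S_\alpha$, the element $\pi$ has additive order $m$ and is nilpotent, since $\pi^2=(\alpha+1)\pi$. So $S_\alpha$ is local with residue field $\F_2$, we have $S_\alpha/\pi S_\alpha=\Z/4\Z$, and \eqref{eq:length} and \eqref{eq:c} hold. As $\alpha^2\equiv1\pmod m$, we have $x^{-1}+1=x^{-1}\pi=\alpha\pi$. Together with \eqref{eq:c}, this shows that $x^{-1}$ satisfies the three relations imposed on $x$. Lemma \ref{lem:norm} now gives a marked brace.

For $m\geq4$, the two values of $\alpha$ give non-isomorphic marked braces, because every odd power of $x$ acts on $\pi M$ as multiplication by $\alpha$. The smaller invariant factor of \eqref{eq:additive} is $\gcd(m,4,2+\eps\frac m2)$, so we obtain the following.

\begin{prop}\label{prop:c}
In case (c), there is one dihedral and no quaternion marked brace for $m=1$, and its additive group is $C_4$. For either value of $\eps$, there is one marked brace for $m=2$ and there are two for $m\geq4$. Their additive group is $C_2\times C_{2m}$, except that it is $C_8$ for $Q_8$ and $C_4\times C_4$ for $Q_{16}$.
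\end{prop}

Now let $R$ be one of the four rings in case (d), with $x=\pi-1$. Its additive group is $C_2^\ell$ if $\delta=0$, and $C_2^{\ell-2}\times C_4$ if $\delta=1$. We have $2\pi=\pi^4=0$, so $[2]=\pi$, $[4]=\pi^3$ and $[8]=0$. Thus \eqref{eq:length} holds. Each nonzero $[i]$ is a unit times $1$, $\pi$ or $\pi^3$, so we may take $v=\pi^2$.

Multiplication by a unit fixes $\pi^{\ell-1}$. Hence $\bar\pi=x^{-1}\pi$ defines a ring endomorphism of $R$, and $\bar x=x^{-1}$. The left side of \eqref{eq:norm} is
\[
(1-x^{-3})\pi^2=x^{-3}[3](x-1)\pi^2=\pi^3.
\]
So \eqref{eq:norm} reads $0=\eps\pi$ when $m=2$, and $\pi^3=\eps\pi^3$ when $m=4$. This proves the next result.

\begin{prop}\label{prop:d}
Case (d) gives exactly four marked braces. Two have multiplicative group $D_8$, with additive groups $C_2^3$ and $C_2\times C_4$. Two have multiplicative group $Q_{16}$, with additive groups $C_2^4$ and $C_2^2\times C_4$.
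\end{prop}

\section{Summary of the results for $2$-power order}\label{sec:summary}

Propositions \ref{prop:ring}, \ref{prop:index2}, \ref{prop:c} and \ref{prop:d} combine as follows.

\begin{theorem}\label{thm:2power}
The isomorphism classes of marked braces of order $2^{k+2}$ are as counted in Table \ref{table}. For $k=0$, $k=1$, $k=2$ and $k\geq3$, the totals are $2,6,9,7$ in the quaternion case and $3,8,7,7$ in the dihedral case.
\end{theorem}

\begin{table}[htb]
\centering
\caption{Marked braces of order $2^{k+2}$. An entry $a+b$ means $a$ classes with $M\neq N$ and $b$ classes with $M=N$.}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Additive group & Quaternion & Dihedral\\ \hline
$0$ & $C_4$ & $1+0$ & $1+1$\\
    & $C_2^2$ & $1+0$ & $1+0$\\ \hline
$1$ & $C_8$ & $1+1$ & $1+0$\\
    & $C_2\times C_4$ & $3+0$ & $3+2$\\
    & $C_2^3$ & $1+0$ & $1+1$\\ \hline
$2$ & $C_{16}$ & $1+0$ & $1+0$\\
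    & $C_2\times C_8$ & $4+0$ & $4+2$\\
    & $C_4\times C_4$ & $0+2$ & $0+0$\\
    & $C_2^2\times C_4$ & $0+1$ & $0+0$\\
    & $C_2^4$ & $0+1$ & $0+0$\\ \hline
$\geq3$ & $C_{2^{k+2}}$ & $1+0$ & $1+0$\\
    & $C_2\times C_{2^{k+1}}$ & $4+2$ & $4+2$\\ \hline
\end{tabular}
\end{table}

The groups $Q_8$ and $D_4$ each have three cyclic subgroups of index $2$, so for them the marking is extra information. It is the marked count that is needed in the next section.

\section{The case of arbitrary order}\label{sec:odd}

From now on, $m=2^ks$ with $s$ odd.

\begin{prop}\label{prop:odd}
The isomorphism classes of marked braces of order $4m$ correspond bijectively to those of order $2^{k+2}$. Passing from order $2^{k+2}$ to order $4m$ replaces the additive group $N_2$ by $N_2\times C_s$, and multiplies the number of automorphisms by $\varphi(s)$.
\end{prop}

\begin{proof}
Let $(N,G,H)$ be a marked brace of order $4m$. Write $N=N_2\times N_s$ with $|N_s|=s$. Then $\Hol(N)=\Hol(N_2)\times\Hol(N_s)$, and $G$ acts transitively on each of $N_2$ and $N_s$.

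The stabiliser of a point of $N_2$ has odd order $s$. It is therefore the subgroup of order $s$ in $H$, which is normal in $G$. Hence the images $G_2$ and $H_2$ of $G$ and $H$ in $\Hol(N_2)$ form a marked brace $(N_2,G_2,H_2)$, with the same $\eps$.

The group $H$ has at most two orbits on $N_s$, and they have equal size. As $s$ is odd, a generator $X$ of $H$ acts on $N_s$ as an $s$-cycle. Any $g\in G\setminus H$ reverses this cycle, so on $N_s$ it has square $1$ and exactly one fixed point $c$. Being affine, $g$ fixes $a+g(a)-c$ for every $a\in N_s$. Hence $g(a)=2c-a$. It follows that $X=(XY)Y^{-1}$ acts on $N_s$ as a translation, and so $N_s$ is cyclic.

Let $\chi:G_2\to\{\pm1\}$ be the homomorphism with kernel $H_2$. We have shown that $G$ is contained in the following group, and equality holds because both have order $4m$:
\begin{equation}\label{eq:fibre}
G=\{(g,\ a\mapsto\chi(g)a+b): g\in G_2,\ b\in N_s\}.
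\end{equation}
Moreover, $H$ consists of the pairs with $g\in H_2$.

Conversely, take any marked brace $(N_2,G_2,H_2)$ with generators $X_2,Y_2$, and let $N_s=\Z/s\Z$. Then \eqref{eq:fibre} is a regular subgroup. It is generated by $(X_2,\,a\mapsto a+1)$ and $(Y_2,\,a\mapsto-a)$, which satisfy \eqref{eq:rels}. Finally, \eqref{eq:fibre} shows that an isomorphism between two such marked braces consists of an isomorphism of their marked $2$-parts and an arbitrary isomorphism of their cyclic factors $N_s$.
\end{proof}

\section{Final count of braces}

For $m\geq3$ the marking is unique. Theorem \ref{thm:2power} and Proposition \ref{prop:odd} therefore prove Conjecture \ref{conj} and its dihedral analogue.

\begin{theorem}\label{thm:braces}
Let $m\geq3$. Let $q(4m)$ and $d(4m)$ be the numbers of isomorphism classes of braces with multiplicative group $Q_{4m}$ and $D_{4m}$ respectively. Then
\[
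\bigl(q(4m),\,d(4m)\bigr)=\begin{cases}
(2,3) & \text{if $m$ is odd,}\\
(6,8) & \text{if } m\equiv2\pmod4,\\
(9,7) & \text{if } m\equiv4\pmod8,\\
(7,7) & \text{if } m\equiv0\pmod8.
\end{cases}
\]
If $m=2^ks$ with $s$ odd, each additive group is $N_2\times C_s$ for a group $N_2$ in Table \ref{table}. The number of braces with this additive group is the corresponding entry $a+b$.
\end{theorem}

\section{Final count of Hopf--Galois structures}\label{sec:HGS}

To apply \eqref{eq:HGS}, we need the number of automorphisms of each marked brace.

\begin{lemma}\label{lem:aut}
If $m$ is a power of $2$, a marked brace of order $4m$ has $\varphi(2m)\,|N/M|$ automorphisms.
\end{lemma}

\begin{proof}
In \S\S\ref{sec:index2}--\ref{sec:index1} we determined the pair $(N,X)$ up to isomorphism by parameters which do not depend on the generator $X$ of $H$. Since $H$ determines $G$, the automorphism group is therefore transitive on the $\varphi(2m)$ generators of $H$.

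The stabiliser of $X$ consists of the automorphisms of $N$ which commute with $x$ and fix $u$. These fix $M$ pointwise, so the stabiliser is trivial if $M=N$. If $M\neq N$, they are given by $v\mapsto v+w$, where $w\in M$ satisfies $2w=0$ and $xw=w$. In both cases (a) and (b), this means $w\in\{0,\zeta\}$.
\end{proof}

Now let $m=2^ks\geq1$ with $s$ odd, and let $\Gamma$ be the group defined by \eqref{eq:rels}. A regular embedding $\Gamma\to\Hol(N)$ amounts to a marked brace $(N,G,H)$ together with a generator of $H$ and an element of $G\setminus H$. There are $2m\,\varphi(2m)$ choices for these two elements. An isomorphism class with automorphism group $A$ contains $|\Aut(N)|/|A|$ marked braces on $N$, so it contributes $2m\,\varphi(2m)/|A|$ to \eqref{eq:HGS}. By Lemma \ref{lem:aut} and Proposition \ref{prop:odd}, this contribution is $m$ if the $2$-part has $M\neq N_2$, and $2m$ if it has $M=N_2$. Table \ref{table} now gives our last result.

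\begin{theorem}\label{thm:HGS}
Let $m=2^ks\geq1$ with $s$ odd, and let $L/K$ be a Galois extension with group $Q_{4m}$ or $D_{4m}$. If $N_2$ has entry $a+b$ in Table \ref{table}, then $L/K$ admits $(a+2b)m$ Hopf--Galois structures of type $N_2\times C_s$. No other abelian types occur. For $k=0$, $k=1$, $k=2$ and $k\geq3$, the totals are $2m$, $7m$, $13m$, $9m$ in the quaternion case and $4m$, $11m$, $9m$, $9m$ in the dihedral case.
\end{theorem}

\end{document}
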